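\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[Uniqueness and Modulus of Continuity]{Short proofs of Uniqueness and
Modulus of Continuity for Monge--Amp\`ere potentials in Big Cohomology Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex Monge--Amp\`ere equations; big classes; mean field equations;
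modulus of continuity}
\subjclass[2020]{32U15, 32W20, 32Q15}

\begin{abstract}
We give short proofs of the two main theorems of Dang, Zhang and Zhou on complex
Monge--Amp\`ere equations in big cohomology classes: unique solvability of the
mean field equation with small parameter, and a logarithmic modulus of continuity
on the ample locus for densities in $L^1(\log L)^p$, $p>n$. Both come from one
elementary comparison lemma. In the second theorem we also reach the endpoint
exponent $(p-n)/n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Yau~\cite{Yau78} and Ko{\l}odziej~\cite{Kol98}, estimates for
complex Monge--Amp\`ere equations have been the main tool for constructing
canonical K\"ahler metrics, smooth or singular. Birational geometry requires these
equations in classes that are only big. There, weak solutions were constructed by
Boucksom, Eyssidieux, Guedj and Zeriahi~\cite{BEGZ10}.

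\medskip
Our setting is the following. We fix a compact K\"ahler manifold $(X,\omega_X)$ of
dimension $n$, with geodesic distance $d$, and a smooth closed real $(1,1)$-form
$\theta$ whose class is big. Products of currents are non-pluripolar products,
$\E(X,\theta)$ is the class of $\theta$-psh functions of full mass, and
$\Amp(\theta)$ is the ample locus; see Section~\ref{sect: prelim}.

The twisted K\"ahler--Einstein currents of Darvas and Zhang~\cite{DZ24} correspond
to solutions of the mean field equation
\begin{equation}\label{eq: mf}
(\theta+\ddc\varphi)^n=e^{-\lambda\varphi}f\omega_X^n,\qquad\lambda>0,
\end{equation}
where $f=e^{\chi-\psi}$ is a klt density. Such a density is in $L^p$ for some
$p>1$ by~\cite{GuanZhou15}. The first theorem we reprove is
\cite[Theorem 1.1]{DZZ26}. For K\"ahler classes it is due to Lu and
Phung~\cite{LP25}.

\begin{theorem}\label{thm: unique}
Let $p>1$ and $0\le f\in L^p(X)$, with $\|f\|_1>0$. There is $\lambda_0>0$,
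depending only on $X,\omega_X,\theta,p$ and an upper bound for $\|f\|_p/\|f\|_1$,
such that for $0<\lambda<\lambda_0$ equation~\eqref{eq: mf} has exactly one
solution in $\E(X,\theta)$. This solution has minimal singularities.
\end{theorem}

Multiplying $f$ by a constant only translates the solutions. With the
normalization $\|f\|_1=1$, under which the result is proved in
\cite[Theorem 3.3]{DZZ26}, the constant $\lambda_0$ thus depends on $f$ only
through $\|f\|_p$. Remark~\ref{rem: normalization} shows that a normalization is
necessary. Uniqueness of twisted K\"ahler--Einstein currents in big classes is
studied by other methods in~\cite{LSWZ26}.

\medskip
We turn to regularity. For $L^p$ densities, Monge--Amp\`ere potentials are
H\"older continuous on the ample locus~\cite{DDGHKZ14}; see~\cite{DDP25} for
further moduli of continuity in big classes. For K\"ahler classes and densities in
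$L^1(\log L)^p$, a logarithmic modulus was found by Guo, Phong, Tong and
Wang~\cite{GPTW21}, and the exponent $(p-n)/n$ is known in that case;
see~\cite{GGZ23} and~\cite[Theorem 4.1]{Liu24}. The next statement contains
\cite[Theorem 1.2]{DZZ26}, which covers the exponents $\alpha<(p-n)/n$.

\begin{theorem}\label{thm: modulus}
Let $p>n$, and let $\varphi\in\E(X,\theta)$ solve
\[
(\theta+\ddc\varphi)^n=f\omega_X^n,\qquad\sup_X\varphi=0,
\]
where $f\ge0$ and $\int_Xf\log^p(1+f)\,\omega_X^n\le B$. Let
$U\subset\Amp(\theta)$ be compact. There is $C=C(X,\omega_X,\theta,U,p,B)$ such
that for every $0<\alpha\le\frac{p-n}{n}$,
\[
|\varphi(x)-\varphi(y)|\le\frac{C}{|\log d(x,y)|^{\alpha}},\qquad x,y\in U.
\]
\end{theorem}

Both proofs start from Lemma~\ref{lem: key}, which compares $\varphi$ with a convex
combination of a competitor and the solution of one auxiliary equation. There are
three simplifications.

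\smallskip
\emph{Stability.} Applied to a set of small measure, the lemma shows that a
slight change of level squares the bound on the volume of a sublevel set. Summing
a geometric series gives the uniform estimate and the stability estimate together.
This replaces the envelopes, nonlinear comparison functions and Orlicz duality
of~\cite{DZZ26}, and also the uniform estimate quoted there from
\cite{Kol98,BEGZ10,DZZ26a}.

\smallskip
\emph{Uniqueness.} Applied at a median, the lemma shows that the obvious iteration
for~\eqref{eq: mf} is a contraction. Existence and uniqueness follow at once.
Schauder's theorem and the stability theorems \cite[Theorems 3.1, 3.2]{DZZ26} are
not needed.

\smallskip
\emph{Regularization.} The argument of~\cite{DDGHKZ14}, followed in
\cite{GPTW21,DDP25,DZZ26}, rests on Demailly's Hessian estimate for regularization
along the Chern connection~\cite{Dem94}. It bounds averages of $\varphi$, so a
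further lemma is needed to bound oscillations. We use suprema over balls instead.
Their Legendre transform at level $c$ changes only by $O(c)$ from one chart to
another, so it can be glued directly. No curvature computation is involved, and
the result is already a bound on oscillations.

\smallskip
Several ingredients are borrowed. Comparison with a convex combination involving
an auxiliary solution goes back to~\cite{Kol03,GLZ18}. In particular,
Theorem~\ref{thm: lipschitz} and its proof are the first step of the proof of
\cite[Theorem 3.2]{LP25}, carried over to big classes, and Lemma~\ref{lem: key} is
modelled on that step. Auxiliary equations on sublevel sets are combined with the
Skoda--Tian estimate in~\cite{GPT23}. Subsolutions and domination replace
capacities on Hermitian manifolds in~\cite{Fang25,DZZ26b}, and a different short
proof of the uniform estimate, by heat flow, is given in~\cite{GSS26}. The
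iteration we use is the Ricci iteration~\cite{Rub08,Kel09}. The Legendre transform
of spherical suprema is Kiselman's~\cite{Kis78,Kis94}, and the gluing is
Richberg's~\cite{Ric68}; suprema over balls in different charts are also compared
in~\cite{BK07}. The way we recover a radius from the Legendre transform is taken
from~\cite{DDGHKZ14}.

\subsection*{Organization of the paper}
Section~\ref{sect: prelim} states the standard results that we use.
Section~\ref{sect: unique} contains the comparison lemma, two stability estimates
and the proof of Theorem~\ref{thm: unique}. Theorem~\ref{thm: modulus} is proved in
Section~\ref{sect: modulus}.

\section{Preliminaries}\label{sect: prelim}

Put $dV=\omega_X^n/\int_X\omega_X^n$ and $|E|=\int_EdV$. The norms $\|\cdot\|_p$
refer to $dV$. All constants may depend on $(X,\omega_X,\theta)$. Differences of
quasi-psh functions are understood almost everywhere. Recall that if $u,v$ are
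quasi-psh and $u\le v$ almost everywhere, then $u\le v$ everywhere.

\subsection{Quasi-plurisubharmonic functions}
Let $\PSH_0$ be the set of $v\in\PSH(X,\theta)$ with $\sup_Xv=0$. It is compact in
$L^1$. Let $V_\theta$ be the largest nonpositive $\theta$-psh function. A
$\theta$-psh function $v$ has \emph{minimal singularities} if $v-V_\theta$ is
bounded. By \cite[Theorem 3.17]{Bou04}, there are $\varepsilon_0>0$ and a quasi-psh
function $\psi_0$ such that
\begin{equation}\label{eq: psi0}
\theta+\ddc\psi_0\ge\varepsilon_0\omega_X,\qquad
\psi_0\text{ is locally bounded on }\Amp(\theta).
\end{equation}

The Skoda--Tian theorem~\cite{Tian87,GZ17} gives $a>0$ such that
$\int_Xe^{-av}dV$ is bounded on $\PSH_0$. By H\"older's inequality we may decrease
$a$ so that
\begin{equation}\label{eq: skoda}
\int_Xe^{-av}dV\le e,\qquad v\in\PSH_0.
\end{equation}
Hence every $v\in\PSH_0$ satisfies $\|v\|_1\le1/a$ and
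\begin{equation}\label{eq: tail}
|\{v<-3\ell/a\}|\le e^{-2\ell},\qquad\ell\ge1.
\end{equation}

\subsection{Kiselman's minimum principle}
We only need the following case.

\begin{theorem}[\cite{Kis78}]\label{thm: kiselman}
Let $D\subset\mathbb C^n$ be a ball, and let $G(x,\zeta)$ be psh on
$D\times\{\zeta\in\mathbb C:\operatorname{Re}\zeta<\sigma\}$ and independent of
$\operatorname{Im}\zeta$. Then $\inf_\zeta G(\cdot,\zeta)$ is psh on $D$ or
identically $-\infty$.
\end{theorem}

\subsection{Non-pluripolar product}
For $u\in\PSH(X,\theta)$ we write $\MA(u)=(\theta+\ddc u)^n/\Vol(\theta)$. The
class $\E(X,\theta)$ consists of those $u$ for which $\MA(u)$ has mass $1$. It
contains all functions with minimal singularities. We put
$\E_0=\E(X,\theta)\cap\PSH_0$.

\begin{theorem}[{\cite[Theorem A]{BEGZ10}}]\label{thm: existence}
For every probability density $f\in L^1(dV)$ there is a unique $v\in\E_0$ with
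$\MA(v)=fdV$.
\end{theorem}

The next statement is the mixed Monge--Amp\`ere inequality, combined with the
multilinearity of the product.

\begin{proposition}[{\cite{Din09}, \cite[Propositions 1.4, 1.11]{BEGZ10}}]
\label{prop: mixed}
Let $u,v\in\PSH(X,\theta)$ satisfy $\MA(u)\ge g^ndV$ and $\MA(v)\ge h^ndV$, with
$g,h\ge0$ measurable. Then for $0<t<1$,
\[
\MA((1-t)u+tv)\ge((1-t)g+th)^ndV.
\]
\end{proposition}

\begin{proposition}[Domination principle]\label{prop: domination}
Let $\varphi\in\E(X,\theta)$ and $u\in\PSH(X,\theta)$. If
$\MA(u)\ge\kappa\MA(\varphi)$ on $\{\varphi<u\}$ for a constant $\kappa>1$, then
$u\le\varphi$.
\end{proposition}

\begin{proof}
The comparison principle \cite[Corollary 2.3]{BEGZ10} states that
$\int_{\{\varphi<u\}}\MA(u)\le\int_{\{\varphi<u\}}\MA(\varphi)$. As $\kappa>1$, the
set $\{\varphi<u\}$ is $\MA(\varphi)$-null. For $\varphi\in\E(X,\theta)$ this
implies $u\le\varphi$, by \cite[Proposition 2.4]{DDL18}.
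\end{proof}

\section{Stability and Uniqueness for the mean field equation}\label{sect: unique}

Our first goal is the following estimate. We write
$\Ent_p(f)=\int_Xf\log^p(1+f)\,dV$.

\begin{theorem}\label{thm: stability}
Let $p>n$ and $\alpha=(p-n)/n$. Let $\varphi\in\E_0$ satisfy $\MA(\varphi)=fdV$ with
$\Ent_p(f)\le B$. There are constants $M_0,\ell_0,C_0$, depending only on $p$ and
$B$, such that:
\begin{enumerate}
\item[(i)] $V_\theta-M_0\le\varphi\le V_\theta$;
\item[(ii)] if $\psi\le0$ is $\theta$-psh and $|\{\varphi<\psi\}|\le e^{-\ell}$ with
$\ell\ge\ell_0$, then $\psi\le\varphi+C_0\ell^{-\alpha}$.
\end{enumerate}
\end{theorem}

The comparison lemma below will be used twice, first with $b=0$ and then with $b$
close to $1$.

\begin{lemma}\label{lem: key}
Let $\varphi\in\E(X,\theta)$ with $\mu:=\MA(\varphi)=fdV$. Let
$\psi\in\PSH(X,\theta)$ satisfy $V_\theta-M\le\psi\le V_\theta$ and
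$\MA(\psi)\ge b^n\mu$, where $M,b\ge0$. Suppose that $s\in\mathbb R$ and
$m,t\in(0,1)$ satisfy
\[
\mu(\{\varphi<\psi-s\})\le m^n,\qquad(1-t)b+t/m>1.
\]
Then there is $v\in\E_0$ with $\MA(v)\le m^{-n}\mu$ and
\[
\psi-\varphi\le s+t(M+V_\theta-v).
\]
\end{lemma}

\begin{proof}
Since $\mu$ has no atoms, $\{\varphi<\psi-s\}$ is contained in a Borel set $E$ with
$\mu(E)=m^n$. Let $v\in\E_0$ solve $\MA(v)=m^{-n}\mathbf 1_E\,\mu$, and put
\[
u=(1-t)\psi+t(v-M)-s.
\]
From $v-M\le V_\theta-M\le\psi$ we get $u\le\psi-s$, so $\{\varphi<u\}\subset E$. On
$E$, Proposition~\ref{prop: mixed} gives $\MA(u)\ge((1-t)b+t/m)^n\mu$. Hence
$u\le\varphi$ by Proposition~\ref{prop: domination}. This says that
$\psi-\varphi\le s+t(M+\psi-v)$, and $\psi\le V_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: stability}]
Let $|E|\le e^{-\ell}$ with $\ell\ge3$. Splitting $E$ according to whether
$f\le e^{\ell/2}$ or not, we find $A=A(p,B)$ such that
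\begin{equation}\label{eq: m}
\int_EfdV\le e^{-\ell/2}+B(2/\ell)^p\le m(\ell)^n,\qquad m(\ell):=A\ell^{-p/n}.
\end{equation}
Fix $\ell_0\ge3$ with $m(\ell_0)<1/2$.

Let $\psi$ be $\theta$-psh with $V_\theta-M\le\psi\le V_\theta$, and put
$H(s)=|\{\varphi<\psi-s\}|$. Suppose that $H(s)\le e^{-\ell}$ for some
$\ell\ge\ell_0$. Lemma~\ref{lem: key}, with $b=0$, $m=m(\ell)$ and $t=2m(\ell)$,
gives $v\in\E_0$ such that
\[
\psi-\varphi\le s+2m(\ell)(M-v).
\]
By~\eqref{eq: tail}, $-v\le3\ell/a$ outside a set of volume at most $e^{-2\ell}$.
So, with $D=2M+6/a$,
\[
H(s)\le e^{-\ell}\quad\Longrightarrow\quad
H\big(s+D\ell\,m(\ell)\big)\le e^{-2\ell}.
\]
We repeat this with $2\ell,4\ell,\dots$ in place of $\ell$. Since $H$ is
nonincreasing and
\begin{equation}\label{eq: sum}
\sum_{k\ge0}2^k\ell\,m(2^k\ell)=A'\ell^{-\alpha},\qquad A'=\frac{A}{1-2^{-\alpha}},
\end{equation}
we obtain $H(s+DA'\ell^{-\alpha})=0$, that is,
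\begin{equation}\label{eq: conclusion}
\psi\le\varphi+s+DA'\ell^{-\alpha}.
\end{equation}

For (i), apply~\eqref{eq: conclusion} with $\psi=V_\theta$, $M=0$, $\ell=\ell_0$ and
$s=3\ell_0/a$. The hypothesis $H(s)\le e^{-\ell_0}$ holds by~\eqref{eq: tail}
applied to $\varphi$. For (ii), apply~\eqref{eq: conclusion} to
$\max(\psi,\varphi)$, with $M=M_0$ and $s=0$.
\end{proof}

For $q>1$, the norm $\|f\|_q$ controls $\Ent_{n+1}(f)$. Hence (i) holds uniformly
for densities bounded in $L^q$. The second use of the lemma follows~\cite{LP25}.

\begin{theorem}\label{thm: lipschitz}
Let $\varphi,\psi\in\E_0$ satisfy $\MA(\varphi)=fdV$ and $\MA(\psi)=gdV$, where
$\|f\|_q,\|g\|_q\le B$ for some $q>1$. If
$e^{-\varepsilon}f\le g\le e^{\varepsilon}f$ with $\varepsilon>0$, then
\[
\|\varphi-\psi\|_\infty\le C_1\varepsilon,\qquad C_1=C_1(q,B).
\]
\end{theorem}

\begin{proof}
Let $M$ be the constant of Theorem~\ref{thm: stability}(i) for densities of $L^q$
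norm at most $2B$. Put
\[
m=(2/3)^{1/n},\qquad b=1-\varepsilon,\qquad t=\frac{\varepsilon}{m^{-1}-1},
\]
so that $(1-t)b+t/m=1+t\varepsilon>1$. Since $\|\varphi-\psi\|_\infty\le M$, we may
assume $\varepsilon$ so small that $t<1$ and $e^\varepsilon\le4/3$. Note that
$g\ge b^nf$ and $f\ge b^ng$.

Let $s$ be a median of $\psi-\varphi$ for the measure $fdV$. Then
\[
\int_{\{\varphi<\psi-s\}}fdV\le\frac12\le m^n,\qquad
\int_{\{\psi<\varphi+s\}}g\,dV\le\frac{e^\varepsilon}2\le m^n.
\]
So Lemma~\ref{lem: key} applies to $(\varphi,\psi,s)$ and to $(\psi,\varphi,-s)$. In
both cases the density of $\MA(v)$ has $L^q$ norm at most $3B/2$, whence
$V_\theta-v\le M$. Therefore
\[
\varphi+s-2Mt\le\psi\le\varphi+s+2Mt.
\]
Taking suprema gives $|s|\le2Mt$, and so $\|\varphi-\psi\|_\infty\le4Mt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: unique}]
After rescaling $f$ and translating $\varphi$, the equation reads
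$\MA(\varphi)=e^{-\lambda\varphi}fdV$ with $\|f\|_1=1$. Fix $q\in(1,p)$, define $r$
by $1/q=1/p+1/r$, and let $0<\lambda\le a/r$. For $u\in\PSH_0$ put
\[
Z(u)=\int_Xe^{-\lambda u}fdV\ge1,\qquad f_u=\frac{e^{-\lambda u}f}{Z(u)}.
\]
By H\"older's inequality and~\eqref{eq: skoda}, $Z(u)$ is finite and
$\|f_u\|_q\le e\|f\|_p$. Let $Tu\in\E_0$ solve $\MA(Tu)=f_udV$. The solutions of our
equation in $\E(X,\theta)$ are exactly the functions $u+\lambda^{-1}\log Z(u)$ with
$u\in\PSH_0$ and $Tu=u$.

By Theorem~\ref{thm: stability}(i), $T$ takes its values in the set $\mathcal M$ of
elements of $\PSH_0$ with minimal singularities. This set is complete for the
distance $\|u-u'\|_\infty$, because $\PSH_0$ is closed in $L^1$. For distinct
$u,u'\in\mathcal M$ we have $e^{-\varepsilon}f_u\le f_{u'}\le e^\varepsilon f_u$ with
$\varepsilon=2\lambda\|u-u'\|_\infty$. Theorem~\ref{thm: lipschitz} gives
\[
\|Tu-Tu'\|_\infty\le2C_1\lambda\|u-u'\|_\infty,\qquad C_1=C_1(q,e\|f\|_p).
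\]
For $\lambda<\lambda_0:=\min\{a/r,1/(2C_1)\}$, the map $T$ is thus a contraction of
$\mathcal M$, and it has exactly one fixed point.
\end{proof}

\begin{remark}\label{rem: normalization}
This remark is not used elsewhere. If $\lambda_0$ depended only on $\|f\|_p$ for
unnormalized $f$, then by scaling it would be independent of $f$. This fails already
for $X=\mathbb P^1$ and $\theta=\omega_X=\ddc\log(1+|z|^2)$. Fix any
$\lambda\in(0,2)$. For $k>1$ and $\tau>0$ put
\[
\omega_k=\ddc\log(k+|z|^2),\quad h=\log\frac{1+k|z|^2}{k+|z|^2},\quad
\Omega_\tau=\frac\tau\lambda\,\frac{1-e^{-2h}}{1-e^{-\tau h}}\,\omega_k.
\]
Then $\ddc h=(e^{-2h}-1)\omega_k$, the form $\Omega_\tau$ is smooth and positive, and
$\int\Omega_2>\int\theta$. By the symmetry $z\mapsto1/z$, as $\tau\to0$ the mass of
$\Omega_\tau$ tends to $\frac2\lambda\int_{|z|>1}h^{-1}(1-e^{-2h})\,\omega_k$. This
tends to $0$ as $k\to\infty$, by the substitution $z=\sqrt k\,w$ and dominated
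convergence. So for suitable $k,\tau$ we have $\int\Omega_\tau=\int\theta$, and
$\Omega_\tau=\theta+\ddc u$ with $u$ smooth. Both $u$ and $u+\tau h/\lambda$
solve~\eqref{eq: mf} for the smooth positive density
$f=e^{\lambda u}\Omega_\tau/\omega_X$.
\end{remark}

\section{Modulus of continuity on the ample locus}\label{sect: modulus}

We now prove Theorem~\ref{thm: modulus}, by applying
Theorem~\ref{thm: stability}(ii) to a competitor built from the functions
\[
S_r(x)=\sup\{\varphi(y):d(x,y)\le r\}.
\]
The two lemmas below hold for every $\varphi\in\PSH_0$, with constants independent
of $\varphi$.

Fix finitely many charts $z_j$, each defined near a closed coordinate ball
$\{|z_j|\le3\}$. Write $B^j_\rho=\{|z_j|<\rho\}$, and choose the charts so that the
balls $B_1^j$ cover $X$. Near $\overline{B^j_3}$ write $\theta=\ddc g_j$ with
$g_j\le0$ smooth. Then $u_j=\varphi+g_j$ is psh and nonpositive. In the coordinates
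$z_j$, put
\[
S_r^j(x)=\sup_{|\xi|\le r}u_j(x+\xi)-g_j(x),\qquad x\in B_2^j,\quad0<r<1.
\]
The functions $g_j$ are Lipschitz, and $\omega_X$ is comparable to the Euclidean
metric on $B_3^j$. Hence there is $K\ge2$ such that
\begin{equation}\label{eq: charts}
S_{r/K}\le S^j_r+Kr\quad\text{and}\quad S^j_{r/K}\le S_r+Kr
\qquad\text{on }B_2^j,\quad0<r<1.
\end{equation}

\begin{lemma}\label{lem: L1}
For $0<\delta\le(2K)^{-2}$ we have $\int_X(S_\delta-\varphi)\,dV\le C\sqrt\delta$.
\end{lemma}

\begin{proof}
Put $R=\sqrt\delta$ and $\kappa=(1+KR)^{-2n}$, and let $A_R$ denote averaging over
Euclidean balls of radius $R$. Let $x\in B_2^j$ and $|\xi|\le K\delta$. The ball of
radius $R+K\delta$ about $x+\xi$ lies in $B_3^j$ and contains the ball of radius $R$
about $x$. Since $u_j\le0$, the submean inequality gives
$u_j(x+\xi)\le\kappa A_Ru_j(x)$. Thus $w:=\kappa A_Ru_j-u_j$ is nonnegative on
$B_2^j$, and $S_\delta-\varphi\le w+K^2\delta$ there by~\eqref{eq: charts}. Fix
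$0\le\eta\in C_c^\infty(B_2^j)$ equal to $1$ on $B_1^j$. With respect to Lebesgue
measure,
\[
\int_{B_1^j}w\le\int\eta w=\int(\kappa A_R\eta-\eta)\,u_j\le CR\int_{B_3^j}|u_j|.
\]
The last integral is uniformly bounded, since $\|\varphi\|_1\le1/a$. Now sum over
$j$.
\end{proof}

\begin{lemma}\label{lem: glue}
There is a constant $L>0$ with the following property. For $0<\delta\le c<1$ put
\[
\Phi=\inf_{0<r<\delta}\big(S_r+c\log(\delta/r)\big).
\]
Then there is a quasi-psh function $\Psi$ on $X$ such that
\[
\Phi-6Kc\le\Psi\le\Phi,\qquad\theta+\ddc\Psi\ge-Lc\,\omega_X.
\]
\end{lemma}

\begin{proof}
Define $\Phi_j$ on $B_2^j$ like $\Phi$, with $S_r^j$ in place of $S_r$. On
$B_2^j\times\{\operatorname{Re}\zeta<\log\delta\}$ consider
\[
G(x,\zeta)=\sup_{|\xi|\le1}u_j(x+e^\zeta\xi)+c(\log\delta-\operatorname{Re}\zeta).
\]
It is a supremum of psh functions, and it is upper semicontinuous because $\xi$
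ranges over a compact set. So $G$ is psh, and it does not depend on
$\operatorname{Im}\zeta$. Since $\inf_\zeta G=\Phi_j+g_j\ge u_j$,
Theorem~\ref{thm: kiselman} shows that $\Phi_j$ is $\theta$-psh on $B_2^j$.

Replacing $r$ by $r/K$ adds $c\log K$ to $c\log(\delta/r)$. As
$K\delta+c\log K\le2Kc$, the inequalities~\eqref{eq: charts} give
\[
\Phi-2Kc\le\Phi_j\le\Phi+2Kc\qquad\text{on }B_2^j.
\]
Put $\Psi_j=\Phi_j-2Kc(1+|z_j|^2)$. Then $\Psi_j\le\Phi$ on $B_2^j$, and
\[
\Psi_j\ge\Phi-6Kc\ \text{ where }|z_j|<1,\qquad
\Psi_j\le\Phi-6Kc\ \text{ where }3\le|z_j|^2<4.
\]
Let $\Psi(x)=\max\{\Psi_j(x):B_2^j\ni x\}$. Since the $B_1^j$ cover $X$, we have
$\Phi-6Kc\le\Psi\le\Phi$, and the indices with $|z_j(x)|^2\ge3$ can be omitted from
the maximum. So near any point $x_0$, $\Psi$ is the maximum of the fixed family
$\{\Psi_j:B_2^j\ni x_0\}$. It remains to choose $L$ with
$2K\ddc|z_j|^2\le L\omega_X$ on $B_2^j$ for all $j$.
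\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: modulus}]
The density of $\MA(\varphi)$ with respect to $dV$ is a fixed multiple of $f$, so
Theorem~\ref{thm: stability} applies. Normalize the function $\psi_0$
of~\eqref{eq: psi0} by $\sup_X\psi_0=-M_0$. Then
$\psi_0\le V_\theta-M_0\le\varphi$. In particular $\varphi$ is uniformly bounded on
$U$. It therefore suffices to treat small $d(x,y)$ and $\alpha=(p-n)/n$.

Let $\ell\ge\ell_1$, where $\ell_1=\ell_1(p,B)\ge\ell_0$ is large, and put
\[
\delta=e^{-4\ell},\qquad c=\ell^{-\alpha},\qquad t=Lc/\varepsilon_0.
\]
For $\ell_1$ large enough, $t<1$ and both lemmas apply. Let $\Phi,\Psi$ be as in
Lemma~\ref{lem: glue}. By the choice of $t$, the function
\[
\psi=(1-t)\Psi+t\psi_0-c
\]
is $\theta$-psh. Since $\Psi\le\Phi\le S_\delta$ and $\psi_0\le\varphi\le S_\delta$,
we have $\psi\le S_\delta-c\le0$. Lemma~\ref{lem: L1} then gives
\[
|\{\varphi<\psi\}|\le\frac1c\int_X(S_\delta-\varphi)\,dV\le\frac Cc\,e^{-2\ell}
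\le e^{-\ell},
\]
again for $\ell_1$ large enough. By Theorem~\ref{thm: stability}(ii),
$\psi\le\varphi+C_0c$. On the other hand, $\psi\ge\Phi-6Kc+t\psi_0-c$, because
$\Psi\le0$. Hence
\[
\Phi<\varphi+Nc\quad\text{on }U,\qquad
N:=C_0+6K+2+\frac{L}{\varepsilon_0}\sup_U|\psi_0|.
\]

Fix $x\in U$. By the definition of $\Phi$, there is $r\in(0,\delta)$ with
\[
\big(S_r(x)-\varphi(x)\big)+c\log(\delta/r)<Nc.
\]
Both terms on the left are nonnegative. So $S_r(x)-\varphi(x)<Nc$ and
$r>e^{-N}\delta$, and consequently
\[
\varphi(y)-\varphi(x)\le N\ell^{-\alpha}\qquad\text{whenever }d(x,y)\le e^{-N-4\ell}.
\]
If $x,y\in U$ and $0<d(x,y)\le e^{-5\max(\ell_1,N)}$, we may take
$\ell=\frac15|\log d(x,y)|$. Exchanging $x$ and $y$, we conclude that
$|\varphi(x)-\varphi(y)|\le5^\alpha N|\log d(x,y)|^{-\alpha}$.
\end{proof}

The same proof gives the variant \cite[Theorem 4.6]{DZZ26}, again with the endpoint
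exponent.

\begin{theorem}
In Theorem~\ref{thm: modulus}, replace the assumption on $f$ by
\[
\int_Xf\log^n(1+f)\,\log^p\big(1+\log(1+f)\big)\,\omega_X^n\le B,\qquad p>n.
\]
Then, with $\alpha=(p-n)/n$, we have
$|\varphi(x)-\varphi(y)|\le C\big(\log|\log d(x,y)|\big)^{-\alpha}$ for all $x,y\in U$
with $0<d(x,y)<1/e$.
\end{theorem}

\begin{proof}
The splitting used in~\eqref{eq: m} now allows
$m(\ell)=A\ell^{-1}(\log\ell)^{-p/n}$. The sum in~\eqref{eq: sum} becomes
\[
A\sum_{k\ge0}(\log\ell+k\log2)^{-p/n}\le C(\log\ell)^{-\alpha}.
\]
So Theorem~\ref{thm: stability} holds with $(\log\ell)^{-\alpha}$ in place of
$\ell^{-\alpha}$. The preceding proof then applies with $c=(\log\ell)^{-\alpha}$.
\end{proof}

\end{document}
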